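\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A sharp form of Carl's inequality for quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the best constant $\gamma$ for which Carl's inequality
$$\sup_{1\le k\le n}k^\alpha e_k(T)\le\gamma\sup_{1\le k\le n}k^\alpha c_k(T)$$
between entropy and Gelfand numbers holds for all operators from a $p$-Banach space to a $q$-Banach space is
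$$\gamma=2^{1/p}\,\theta^\alpha\Bigl[\frac{\alpha}{\ln2}+\frac1r\log_2\Bigl(1+\frac1{\alpha r}\Bigr)\Bigr]^\alpha,\qquad r=\min(p,q).$$
The factor $\theta$ lies between two positive absolute constants and tends to $1$ as $\alpha r\to0$ and as $\alpha r\to\infty$. This improves the theorem of Hinrichs, Kolleck and Vyb\'\i ral, who left the optimality of their constant open. The upper bound comes from a stronger inequality, valid for any decay of the Gelfand numbers.
\end{abstract}

\section{Introduction}

Entropy numbers and $s$-numbers are two standard ways to quantify the compactness of an operator \cite{CaSt}. They are linked by an inequality of Carl \cite{BC}, which is a basic source of lower bounds in approximation theory and information-based complexity; see the recent survey \cite{KU}.

Let $0<p,q\le1$, let $X$ be a real $p$-Banach space with closed unit ball $B_X$, and let $Y$ be a real $q$-Banach space. The Gelfand and entropy numbers of a bounded linear operator $T:X\to Y$ are
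\begin{align*}
c_n(T)&=\inf\bigl\{\|T|_M\|:\ M\subset X,\ \codim M<n\bigr\},\\
e_n(T)&=\inf\bigl\{\eps>0:\ T(B_X)\text{ is covered by $2^{n-1}$ translates of }\eps B_Y\bigr\}.
\end{align*}
For $\alpha>0$ we denote by $\gamma(\alpha,p,q)$ the least constant such that
\begin{equation}\label{eq:carl}
\sup_{1\le k\le n}k^\alpha e_k(T)\le\gamma(\alpha,p,q)\sup_{1\le k\le n}k^\alpha c_k(T)
\end{equation}
for all such $X,Y,T$ and all $n\in\N$. Carl proved that $\gamma(\alpha,1,1)$ is finite. Hinrichs, Kolleck and Vyb\'\i ral \cite[Theorem 1.1 and Remark 3.4]{HKV} extended this to all $p$ and $q$, with the estimate
\begin{equation}\label{eq:HKV}
\gamma(\alpha,p,q)\le2^{2\alpha+3/q+2/p}\,(2/p+\alpha+1/q+2)^\alpha .
\end{equation}
They left open whether \eqref{eq:HKV} is optimal, and we know of no later improvement. Our main result gives the true dependence on all three parameters. Throughout the paper,
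$$r=\min(p,q)\qquad\text{and}\qquad\beta=\alpha r.$$

\begin{theo}\label{theo:main}
For all $\alpha>0$ and $0<p,q\le1$,
\begin{equation}\label{eq:main}
\gamma(\alpha,p,q)=2^{1/p}\,\theta^\alpha\Bigl[\frac{\alpha}{\ln2}+\frac1r\log_2\Bigl(1+\frac1{\alpha r}\Bigr)\Bigr]^\alpha,
\end{equation}
where $\theta=\theta(\alpha,p,q)$ is bounded above and below by positive absolute constants. Moreover, $\theta\to1$ as $\alpha r\to0$ and as $\alpha r\to\infty$, uniformly in $p$ and $q$.
\end{theo}

An explicit upper bound is given in Theorem \ref{theo:upper}. For fixed $\alpha$, Theorem \ref{theo:main} yields
\begin{equation}\label{eq:smallr}
\gamma(\alpha,p,q)=(1+o(1))\,2^{1/p}\Bigl(\frac1r\log_2\frac1r\Bigr)^\alpha\qquad(r\to0).
\end{equation}
Thus the factor $4^{1/p}8^{1/q}$ in \eqref{eq:HKV} becomes $2^{1/p}$. The constant is exponential in $1/p$ but grows only polynomially in $1/q$, and the logarithm cannot be removed. The theorem also gives precise information on the classical inequality for Banach spaces:
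$$
\gamma(\alpha,1,1)=2+2\alpha\ln\log_2\frac1\alpha+o(\alpha)\quad(\alpha\to0),\qquad
\lim_{\alpha\to\infty}\frac{\gamma(\alpha,1,1)^{1/\alpha}}{\alpha}=\frac1{\ln2}.
$$

We derive the upper bound from an inequality in which no rate of decay is prescribed. Let $\cN(T,R)$ be the least number of closed balls of radius $R$ in $Y$, \emph{with centers in $T(B_X)$}, that cover $T(B_X)$.

\begin{theo}\label{theo:cover}
Let $T$ be a bounded linear operator from a $p$-Banach space to a $q$-Banach space. Then for all $\eps,\eta>0$
\begin{equation}\label{eq:cover}
\ln\cN\bigl(T,2^{1/p}(1+\eta)^{1/r}\eps\bigr)\le
\sum_{k:\,c_k(T)\ge\eps}\biggl[\Bigl(\sqrt{\ln\frac{c_k(T)}{\eps}}+\frac2{\sqrt r}\Bigr)^2+\frac1r\ln\Bigl(1+\frac8\eta\Bigr)\biggr].
\end{equation}
\end{theo}

The leading term $\sum\ln(c_k(T)/\eps)$ is the volume lower bound for a diagonal operator on $\ell_2$. For Kolmogorov widths in Banach spaces, entropy estimates in terms of such sums are classical; see Mityagin \cite{Mit}, Lorentz \cite{Lor}, and Zakharyuta \cite{Zak}. Carl-type inequalities in Banach spaces for other widths and non-polynomial rates appear in \cite{CDPW,PW}. The point of \eqref{eq:cover} is that it holds for Gelfand numbers without convexity, with a radius and a remainder precise enough to give \eqref{eq:main}.

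Let us describe the proof of \eqref{eq:HKV} and where it loses. In \cite{HKV}, nets of finite-dimensional quotients $X/M$ are lifted to $X$, and a vector of $B_X$ is expanded into net points and elements of the subspaces $M$. The latter are bounded by $4^{1/p}$. The errors from the different scales are then added by the $q$-triangle inequality, which costs a factor exponential in $1/q$.

We keep the use of nets in quotients, and combine it with the idea of covering the part of the set inside one ball by smaller balls, one scale at a time. Cohen, DeVore, Petrova and Wojtaszczyk \cite{CDPW} used this idea for stable manifold widths. All our centers stay in $T(B_X)$, so the relevant element of $M$ is almost a difference of two points of $B_X$. This gives $2^{1/p}$. One much finer last step then makes the error from the earlier scales negligible.

The lower bound takes more work. Diagonal operators suffice when $\alpha r$ is bounded away from zero. For small $\alpha r$ we take $X=\ell_p^N$ and construct a $q$-norm on $\R^N$ which is small on a chain of subspaces, while every ball of a fixed radius less than one contains only boundedly many unit vectors.

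Section \ref{Sec:quasi} contains preliminaries. In Section \ref{Sec:upper} we prove Theorem \ref{theo:cover}, the upper bound for $\gamma(\alpha,p,q)$, and a version of Carl's inequality with geometric means. Section \ref{Sec:lower} gives the lower bound and completes the proof of Theorem \ref{theo:main}. Section \ref{Sec:appl} applies the method to recovery from very few measurements.

\section{Quasi-Banach spaces}\label{Sec:quasi}

A $p$-norm is a positive definite, absolutely homogeneous functional with $\|x+y\|^p\le\|x\|^p+\|y\|^p$. A $p$-Banach space is a complete $p$-normed space. By the Aoki--Rolewicz theorem, every quasi-Banach space has an equivalent $p$-norm for some $p$; see \cite{Kalt}. A $p$-norm is also an $r$-norm for every $r\le p$. We write $|\cdot|$ for the Euclidean norm and $\one_i$ for the canonical unit vectors.

\subsection{Quotients and separated sets}

The quotient of an $r$-normed space by a closed subspace $M$ is $r$-normed by $\|[x]\|=\inf_{z\in M}\|x-z\|$; see \cite[Section 2.1]{HKV}. Passing to the closure of $M$ preserves $\|T|_M\|$ and does not increase the codimension. Hence closed subspaces suffice in the definition of $c_n(T)$.

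The next lemma is the standard volume argument, cf.\ \cite[Lemma 2.1]{HKV}.

\begin{lemma}\label{lem:vol}
\begin{enumerate}
\item[(i)] Let $u>0$. A closed ball of radius one in an $r$-normed space of dimension at most $m$ contains at most $(1+2/u)^{m/r}$ points whose mutual distances are at least $u^{1/r}$.
\item[(ii)] Let $0<\delta\le1$. The Euclidean unit ball of $\R^m$ contains at least $\delta^{-m}$ points whose mutual distances are at least $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), the open balls of radius $(u/2)^{1/r}$ around the points are disjoint and lie in a ball of radius $(1+u/2)^{1/r}$. In (ii), the balls of radius $\delta$ around a maximal $\delta$-separated set cover the unit ball. Compare volumes in both cases.
\end{proof}

\subsection{Diagonal operators}

If $X$ and $Y$ have dimension $m$, comparison of volumes also gives
\begin{equation}\label{eq:vol}
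e_n(T)\ge2^{-(n-1)/m}\bigl(\vol T(B_X)/\vol B_Y\bigr)^{1/m}.
\end{equation}

\begin{lemma}\label{lem:diag}
For all $\alpha,p,q$ we have $\gamma(\alpha,p,q)\ge(\alpha/\ln2)^\alpha$.
\end{lemma}

\begin{proof}
The diagonal operator $D$ on $\ell_2^m$ with entries $k^{-\alpha}$ satisfies $c_k(D)\le k^{-\alpha}$ for all $k$. For $n=\lceil\alpha m/\ln2\rceil$, inequality \eqref{eq:vol} gives
$$n^\alpha e_n(D)\ge\Bigl(\frac\alpha{\ln2}\Bigr)^\alpha\Bigl(\frac{m}{e\,(m!)^{1/m}}\Bigr)^\alpha.$$
The last factor tends to $1$ as $m\to\infty$.
\end{proof}

\section{Proof of the upper bounds}\label{Sec:upper}

In this section $X$ is a $p$-Banach space, $Y$ is a $q$-Banach space and $T:X\to Y$ is bounded and linear. We abbreviate $c_k=c_k(T)$.

\subsection{Proof of Theorem \ref{theo:cover}}

The proof iterates the following refinement step.

\begin{lemma}\label{lem:step}
Let $m\ge0$ be an integer, let $c_{m+1}<\sigma$, and let $R,u>0$. Define $\rho>0$ by
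$$\rho^r=(1+u)(2^{1/p}\sigma)^r+uR^r.$$
Then $\cN(T,\rho)\le(1+2/u)^{m/r}\cN(T,R)$.
\end{lemma}

\begin{proof}
Choose a closed subspace $M$ with $\codim M\le m$ and $\|T|_M\|\le\sigma$. The formula
$$\tn{x}=\max\bigl(2^{-1/p}\|x\|_X,\ R^{-1}\|Tx\|_Y\bigr)$$
defines an equivalent $r$-norm on $X$. We give $X/M$ the associated quotient $r$-norm.

Fix $a\in B_X$ and let $K=\{x\in B_X:\|Tx-Ta\|_Y\le R\}$. Then $\tn{x-a}\le1$ for all $x\in K$. Take a maximal family of points $x_i\in K$ whose classes in $X/M$ have mutual distances at least $u^{1/r}$. By Lemma \ref{lem:vol}(i), it has at most $(1+2/u)^{m/r}$ members.

By maximality, for each $x\in K$ there is an $i$ such that $x-x_i=z+w$ with $z\in M$ and $\tn{w}^r<u$. Hence
$$\|z\|_X^r\le\|x-x_i\|_X^r+\|w\|_X^r\le2^{r/p}(1+u)$$
and
$$\|Tx-Tx_i\|_Y^r\le\sigma^r\|z\|_X^r+\|Tw\|_Y^r\le\rho^r.$$
Since $x_i\in B_X$, the lemma follows by applying this to every center $Ta$ of an optimal covering of radius $R$.
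\end{proof}

To prove Theorem \ref{theo:cover}, we may assume that only finitely many $k$ satisfy $c_k\ge\eps$, since otherwise the sum is infinite. For these $k$ put $t_k=r\ln(c_k/\eps)$. For $j\ge0$ let
$$\sigma_j=\eps e^{j^2/r},\qquad m_j=\#\{k:c_k\ge\sigma_j\},\qquad R_j=2^{1/p}3^{1/r}\sigma_j.$$
Then $c_{m_j+1}<\sigma_j$. Apply Lemma \ref{lem:step} with $m=m_j$, $\sigma=\sigma_j$, $R=R_{j+1}$ and $u=\frac12e^{-2j-1}$. Since $1+u+3ue^{2j+1}\le3$, we have $\rho\le R_j$. Since $1+2/u\le5e^{2j+1}\le e^{2j+3}$, we get
$$\ln\cN(T,R_j)\le\frac{(2j+3)m_j}{r}+\ln\cN(T,R_{j+1}).$$
For large $j$ we have $R_j\ge\|T\|$ and so $\cN(T,R_j)=1$. We sum over $j$ and use $\sum_{j=0}^{J}(2j+3)=(J+2)^2-1$ to obtain
$$\ln\cN(T,R_0)\le\frac1r\sum_{k=1}^{m_0}\ \sum_{0\le j\le\sqrt{t_k}}(2j+3)\le\frac1r\sum_{k=1}^{m_0}(\sqrt{t_k}+2)^2.$$
Finally, apply Lemma \ref{lem:step} with $m=m_0$, $\sigma=\eps$, $R=R_0$ and $u=\eta/4$. Now $\rho=2^{1/p}(1+\eta)^{1/r}\eps$, and therefore
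\begin{equation}\label{eq:cover2}
\ln\cN\bigl(T,2^{1/p}(1+\eta)^{1/r}\eps\bigr)\le\frac1r\sum_{k=1}^{m_0}\Bigl[(\sqrt{t_k}+2)^2+\ln\Bigl(1+\frac8\eta\Bigr)\Bigr].
\end{equation}
This is \eqref{eq:cover}.\qed

\subsection{The constant in Carl's inequality}

\begin{theo}\label{theo:upper}
For all $\alpha,\eta>0$ and $0<p,q\le1$,
$$\gamma(\alpha,p,q)\le2^{1/p}(1+\eta)^{1/r}\biggl[\frac{(\sqrt{\alpha r}+2)^2+\ln(2+16/\eta)}{r\ln2}\biggr]^\alpha.$$
\end{theo}

\begin{proof}
Denote the expression in square brackets by $W$, and note that $W>1$. By homogeneity, it suffices to bound $n^\alpha e_n(T)$ when $c_k\le k^{-\alpha}$ for $1\le k\le n$. Put $\mu=n/W$ and $\eps=\mu^{-\alpha}$. Then $c_n<\eps$. So in \eqref{eq:cover2} we have $m_0\le\mu$ and $t_k\le\beta\ln(\mu/k)$. Consequently,
$$\sum_{k=1}^{m_0}t_k\le\beta\int_0^\mu\ln\frac\mu t\,dt=\beta\mu,
\qquad\sum_{k=1}^{m_0}(\sqrt{t_k}+2)^2\le\mu(\sqrt\beta+2)^2,$$
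where the second estimate uses Minkowski's inequality.

If $\mu\ge1$, the right-hand side of \eqref{eq:cover2} is thus at most $\mu(W-1/r)\ln2\le(n-1)\ln2$. If $\mu<1$, it is zero. In both cases $e_n(T)\le2^{1/p}(1+\eta)^{1/r}W^\alpha n^{-\alpha}$.
\end{proof}

\subsection{Geometric mean version}

Gordon, K\"onig and Sch\"utt \cite{GKS} described the entropy numbers of a diagonal operator on a space with a $1$-unconditional basis by geometric means of its entries. Theorem \ref{theo:cover} gives an upper bound of nearly the same form for every operator.

\begin{theo}\label{theo:geom}
For all $\nu>0$ and $n\in\N$,
\begin{equation}\label{eq:geom}
e_n(T)\le2^{1/p+1/r}e^{7/(\nu r)}\ \sup_{k\in\N}\ 2^{-\frac{n-1}{(1+\nu)k}}\bigl(c_1(T)\cdots c_k(T)\bigr)^{1/k}.
\end{equation}
\end{theo}

\begin{proof}
Assume $T\ne0$, let $G$ be the supremum, and take $\eps>e^{7/(\nu r)}G$. Since $G\ge\lim_kc_k$, the number $m_0$ of indices with $c_k\ge\eps$ is finite. From $4\sqrt t\le\nu t+4/\nu$ we get
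$$(\sqrt t+2)^2+\ln9\le(1+\nu)(t+7/\nu)\qquad(t\ge0).$$
Hence \eqref{eq:cover2} with $\eta=1$ gives
$$\ln\cN(T,2^{1/p+1/r}\eps)\le(1+\nu)\sum_{k=1}^{m_0}\ln\frac{c_k}{G}\le(n-1)\ln2,$$
by the definition of $G$. Now let $\eps$ decrease to $e^{7/(\nu r)}G$.
\end{proof}

\begin{remark}
With $\nu=0$ in the supremum, \eqref{eq:geom} fails for every constant, even in Banach spaces. Let $D:\ell_\infty^m\to\ell_1^m$ be diagonal with entries $2^{-k}$. Then $0<c_k(D)\le2^{1-k}$ for $k\le m$, and $c_k(D)=0$ for $k>m$. For large $n$, the supremum is attained at $k=m$ and is at most $2\cdot2^{-(n-1)/m}(\det D)^{1/m}$. But \eqref{eq:vol} gives $e_n(D)\ge2^{-(n-1)/m}(m!\det D)^{1/m}$, and $(m!)^{1/m}\to\infty$.
\end{remark}

\section{Proof of the lower bound}\label{Sec:lower}

\subsection{The operator}

For $x\in\R^N$ with positive and negative parts $x^+$ and $x^-$, let
$$\|x\|_*=\max(\|x^+\|_1,\|x^-\|_1)=\max_{f\in[0,1]^N}|\langle f,x\rangle|.$$
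This is a norm with $\|x\|_*\le\|x\|_1\le2\|x\|_*$. On the hyperplane $H=\{z\in\R^N:\sum_iz_i=0\}$ we have $\|z^+\|_1=\|z^-\|_1$, and so
\begin{equation}\label{eq:H}
\|z\|_p^p=\|z^+\|_p^p+\|z^-\|_p^p\ge2\|z\|_*^p\qquad(z\in H).
\end{equation}

Fix $p$, $q$, a real number $\lambda\ge1$ and an integer $J$ with $2^J\ge\lambda/r$. For $0\le j\le J$ put
$$\delta=2^{-\lambda/r},\qquad\delta_j=\delta^{2^{-j}},\qquad d_j=\frac{\delta_j}{16},\qquad\omega_j=\frac{1-d_j^q}{(1-d_j)^q}\in(0,1],$$
and write $d=d_0$. These quantities stay fixed while an integer $L$ tends to infinity. Let $N=2^L$ and $m=\lceil rL/\lambda\rceil$, where $L$ is so large that $m\ge2$. Then
\begin{equation}\label{eq:param}
rL\le\lambda m,\qquad L\le2^Jm,\qquad N\le\delta^{-m}=\delta_j^{-2^jm}.
\end{equation}
By Lemma \ref{lem:vol}(ii), there is a matrix $A_j$ with $2^jm$ rows whose columns $a_{j,1},\dots,a_{j,N}$ lie in the Euclidean unit ball and are $\delta_j$-separated. Note that $|A_jx|\le\|x\|_1\le2\|x\|_*$. Let
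$$M_j=H\cap\ker A_0\cap\dots\cap\ker A_j,\qquad\text{so that}\quad\codim M_j\le(2^{j+1}-1)m+1.$$
We define $Y$ to be $\R^N$ equipped with
\begin{equation}\label{eq:Y}
\|x\|_Y^q=\inf\Bigl\{\|w\|_*^q+(1-d)^q\sum_{j=0}^J\omega_j\|z_j\|_*^q:\ x=w+\sum_{j=0}^Jz_j,\ w\in\R^N,\ z_j\in M_j\Bigr\}.
\end{equation}
The right-hand side is subadditive and homogeneous of degree $q$. With $\kappa=(1-d)\min_j\omega_j^{1/q}$, which does not depend on $L$, we have
$$\kappa\|x\|_*\le\|x\|_Y\le\|x\|_*.$$
So $Y$ is a $q$-Banach space. Our operator is $T=id:\ell_p^N\to Y$.

\subsection{Entropy numbers}

\begin{lemma}\label{lem:entropy}
For every $0<\eps<1$ there is an integer $L_0\ge0$, independent of $L$, such that $e_{L-L_0}(T)\ge1-\eps$ whenever $L>L_0$.
\end{lemma}

\begin{proof}
We find $L_0$ such that, for every $y\in\R^N$, at most $2^{L_0}$ indices $i$ satisfy $\|\one_i-y\|_Y<1-\eps$. Then $2^{L-L_0-1}$ balls of radius less than $1-\eps$ cover at most half of the unit vectors, and the lemma follows. We may assume that there is at least one such index, so that $\|y\|_1\le R:=1+2/\kappa$.

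\emph{Step 1: exceptional indices.} Write $a_k=a_{0,k}$ and $\tau=\eps\delta^2/64$. The positive semidefinite matrix $\Sigma=\sum_k|y_k|\,a_ka_k^{\top}$ has trace at most $R$. So the span $E$ of its eigenvectors with eigenvalue greater than $\tau$ has dimension at most $R/\tau$. Let $P$ be the orthogonal projection onto $E^\perp$. Call $i$ \emph{exceptional} if
$$|Pa_i|<\delta/4\qquad\text{or}\qquad|a_{j,i}-A_jy|<\delta_j/2\ \text{ for some }0\le j\le J.$$
The vectors $a_i$ satisfying the first condition have $\delta/2$-separated projections onto $E$. For each $j$, at most one index satisfies the second condition. By Lemma \ref{lem:vol}(i), there are at most $(1+4/\delta)^{R/\tau}+J+1$ exceptional indices. Choose $L_0$ such that $2^{L_0}$ exceeds this number.

Now let $i$ be non-exceptional and put $x=\one_i-y$. We must show that $\|x\|_Y\ge1-\eps$. Take any decomposition $x=w+\sum_jz_j$ as in \eqref{eq:Y}, and set
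$$S_j=\|w\|_*+(1-d)\sum_{l<j}\|z_l\|_*\qquad(0\le j\le J+1).$$
Since $A_jz_l=0$ for $l\ge j$, we have $\delta_j/2\le|A_jx|\le2S_j/(1-d)$. In particular,
\begin{equation}\label{eq:Sj}
S_j\ge d_j\qquad(0\le j\le J).
\end{equation}

\emph{Step 2: we show that $S_{J+1}\ge1-\eps$.} Let $\xi=Pa_i/|Pa_i|$, and define $h\in\R^N$ by $h_k=\langle a_k,\xi\rangle-\delta/8$. Then $h_i\ge\delta/8$, and $\langle h,z\rangle=0$ for all $z\in M_0$. Since $\xi\in E^\perp$,
$$\sum_{k:\,h_k>0}|y_k|\le\frac{64}{\delta^2}\langle\Sigma\xi,\xi\rangle\le\frac{64\tau}{\delta^2}=\eps.$$
Define $f\in[0,1]^N$ by $f_i=1$ and $f_k=h_k^+/2$ for $k\ne i$. It is supported in $\{k:h_k>0\}$, so $\langle f,x\rangle\ge1-\eps$.

The vector $g=f-h/2$ has $g_i=1-h_i/2\in[\frac12,1-d]$ and $g_k=h_k^-/2\in[0,\frac9{16}]$ for $k\ne i$. Thus $g\in[0,1-d]^N$. As all $z_j$ lie in $M_0$,
$$1-\eps\le\langle f,x\rangle=\langle f,w\rangle+\sum_{j=0}^J\langle g,z_j\rangle\le S_{J+1}.$$

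\emph{Step 3: passing to $q$-th powers.} The function $t\mapsto t^q+\omega_j(1-t)^q$ is concave and equals $1$ at $t=d_j$ and at $t=1$. It is therefore at least $1$ on $[d_j,1]$. Put $s_j=\min(S_j,1)$. By \eqref{eq:Sj}, the ratio $s_j/s_{j+1}$ lies in $[d_j,1]$ for $0\le j\le J$. Hence
$$s_{j+1}^q\le s_j^q+\omega_j(s_{j+1}-s_j)^q\le s_j^q+(1-d)^q\omega_j\|z_j\|_*^q.$$
Summing over $j$ and using Step 2, we get
$$(1-\eps)^q\le s_{J+1}^q\le\|w\|_*^q+(1-d)^q\sum_{j=0}^J\omega_j\|z_j\|_*^q.$$
The decomposition was arbitrary, so $\|x\|_Y\ge1-\eps$.
\end{proof}

\subsection{Gelfand numbers}

We need two facts about subspaces of $\ell_p^N$, both valid for arbitrary $N$. The first improves \eqref{eq:H}.

\begin{lemma}\label{lem:sep}
Let $0<\delta\le1$ and $d=\delta/16$. If the columns of a matrix $A$ are $\delta$-separated points of the Euclidean unit ball, then
$$\|z\|_p^p\ge(2+d^p-d)\|z\|_*^p\qquad\text{for all }z\in H\cap\ker A.$$
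\end{lemma}

\begin{proof}
Let $\|z\|_*=1$. Then $z^+$ and $z^-$ are probability vectors with disjoint supports, and $Az^+=Az^-$. If $z_i^+>1-d$ and $z_k^->1-d$ for some $i,k$, then $i\ne k$ and
$$|A\one_i-A\one_k|\le\|\one_i-z^+\|_1+\|\one_k-z^-\|_1<4d<\delta,$$
which is impossible. So one of the two vectors, say $z^+$, has all entries at most $1-d$. It is then majorized by $(1-d,d,0,\dots,0)$. Karamata's inequality for the concave function $t^p$ gives
$$\|z^+\|_p^p\ge(1-d)^p+d^p\ge1-d+d^p.$$
It remains to add $\|z^-\|_p^p\ge1$.
\end{proof}

The second combines a random choice of the matrix with Stechkin's estimate for best $s$-term approximation.

\begin{lemma}\label{lem:random}
For integers $1\le s\le N$ and $k\ge2s$,
$$c_k(id:\ell_p^N\to\ell_1^N)\le5N^{2s/k}s^{2-1/p}.$$
\end{lemma}

\begin{proof}
Let $\rho=N^{-2s/k}/4$. Choose the $N$ columns of $A$ independently and uniformly in the Euclidean unit ball $B$ of $\R^{k-1}$. If $F$ is a subspace of dimension $s-1$, the points of $B$ within distance $\rho$ of $F$ lie in $B_F\times\rho B_{F^\perp}$. Since $B_F\times B_{F^\perp}\subset\sqrt2B$, they have probability at most
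$$2^{(k-1)/2}\rho^{k-s}\le(2\rho)^{k/2}<N^{-s}.$$
By a union bound, we can choose $A$ so that each column has distance at least $\rho$ from the span of any $s-1$ other columns.

Let $z\in\ker A$. Write $z=v+w$, where $v$ consists of $s$ entries of largest modulus and $w$ of the remaining ones. Then $\rho\|z\|_\infty\le|Av|=|Aw|\le\|w\|_1$, and hence
$$\|z\|_1\le(1+s/\rho)\|w\|_1\le5sN^{2s/k}\|w\|_1.$$
Finally, $\|w\|_\infty\le s^{-1/p}\|z\|_p$ gives $\|w\|_1\le\|w\|_\infty^{1-p}\|z\|_p^p\le s^{1-1/p}\|z\|_p$.
\end{proof}

We return to the operator $T=id:\ell_p^N\to Y$.

\begin{lemma}\label{lem:gelfand}
The numbers $b_k=(2^{1/p}c_k(T))^r$ satisfy
\begin{enumerate}
\item[(i)] $b_1\le2$ and $b_2\le1$,
\item[(ii)] $b_{m+2}\le\exp(-2^{-\lambda}/64)$,
\item[(iii)] $b_k\le17(\lambda m/k)^{1/2}$ for $2\le k\le L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\|x\|_Y\le\|x\|_*\le\|x\|_p$ and \eqref{eq:H}.

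For (ii), put $\Delta=d^p-d\in[0,1]$, and note that $1+\Delta/2\ge e^{\Delta/3}$. By \eqref{eq:Y}, every $z\in M_0$ satisfies $\|z\|_Y^q\le(1-d^q)\|z\|_*^q$. As $\codim M_0\le m+1$, Lemma \ref{lem:sep} gives
$$2^{1/p}c_{m+2}(T)\le(1-d^q)^{1/q}\,e^{-\Delta/(3p)}.$$
If $r=q$, this implies $b_{m+2}\le e^{-d^r}$. If $r=p$, we use $(1-d^q)^{1/q}\le1-d$ and get $b_{m+2}\le\exp(-pd-\Delta/3)$. For $p\ge1/3$ we have $pd+\Delta/3\ge d^p/3$. For $p<1/3$ we have $d^{1-p}\le1/4$, so $\Delta/3\ge d^p/4$. In every case $b_{m+2}\le e^{-d^r/4}$, and $d^r\ge2^{-\lambda}/16$ gives (ii).

Part (iii) follows from (i) if $k\le4\lambda m$. So let $4\lambda m<k\le L$. By \eqref{eq:param},
$$r\le\lambda m/k<1/4.$$
Suppose first that $r=q$. Choose $j\ge0$ with $2^{j+1}m\le k<2^{j+2}m$. Then $j\le J$ by \eqref{eq:param}, and $\codim M_j<k$ because $m\ge2$. By \eqref{eq:Y} and \eqref{eq:H},
$$b_k\le\omega_j\le\frac{16}{15}\,q\ln\frac1{d_j}\le q\log_2\frac1{d_j}=2^{-j}\lambda+4q\le\frac{8\lambda m}{k},$$
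which implies (iii).

Suppose now that $r=p$, and let $s=\lfloor k/(\lambda m)\rfloor$. Then $k/(2\lambda m)\le s\le k/2$, and \eqref{eq:param} gives $N^{2sp/k}\le2^{2s\lambda m/k}\le4$. Since $\|x\|_Y\le\|x\|_1$ and $p<1/4$, Lemma \ref{lem:random} yields
$$b_k\le2\cdot5^p\cdot4\,s^{2p-1}\le12\,s^{-1/2}\le17(\lambda m/k)^{1/2}.$$
\end{proof}

\begin{theo}\label{theo:lower}
If $\lambda\ge1$ and
\begin{equation}\label{eq:cond}
64\,\beta\,2^\lambda\ln(17^4\lambda^2)\le1,
\end{equation}
then $\gamma(\alpha,p,q)\ge2^{1/p}(\lambda/r)^\alpha$.
\end{theo}

\begin{proof}
Put $K=17^4\lambda^2$, and note that \eqref{eq:cond} forces $\beta\le1/4$. We claim that, for large $L$,
$$k^\beta b_k\le(m+1)^\beta\qquad(1\le k\le L).$$
For $k\le m+1$ this follows from Lemma \ref{lem:gelfand}(i), once $(m+1)^\beta\ge2$. For $m+2\le k\le Km$, part (ii) and \eqref{eq:cond} give
$$(k/m)^\beta b_k\le\exp(\beta\ln K-2^{-\lambda}/64)\le1.$$
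For $Km<k\le L$, part (iii) gives $(k/m)^\beta b_k\le17\lambda^{1/2}K^{-1/4}=1$. This proves the claim.

Taking the power $1/r$, we get $\sup_{k\le L}k^\alpha c_k(T)\le2^{-1/p}(m+1)^\alpha$. By Lemma \ref{lem:entropy} and \eqref{eq:carl},
$$\gamma(\alpha,p,q)\ge(1-\eps)\,2^{1/p}\Bigl(\frac{L-L_0}{m+1}\Bigr)^\alpha.$$
Let first $L\to\infty$, so that $L/m\to\lambda/r$, and then $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Let $\varphi(\beta)=\beta+\ln(1+1/\beta)$. Formula \eqref{eq:main} defines
$$\theta=\frac{r\ln2}{\varphi(\beta)}\bigl(2^{-1/p}\gamma(\alpha,p,q)\bigr)^{1/\alpha}.$$
We bound $\theta$ on both sides by functions of $\beta$ alone.

Theorem \ref{theo:upper} with $\eta=\beta/\ln(e+1/\beta)$ gives
$$\theta\le(1+\eta)^{1/\beta}\cdot\frac{(\sqrt\beta+2)^2+\ln(2+16/\eta)}{\varphi(\beta)}.$$
Both factors are continuous on $(0,\infty)$ and tend to $1$ as $\beta\to0$ and as $\beta\to\infty$. In particular, they are bounded.

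Lemma \ref{lem:diag} and $2^{-1/p}\ge2^{-1/r}$ give
$$\theta\ge2^{-1/\beta}\,\frac{\beta}{\varphi(\beta)}.$$
This function is positive and continuous, and tends to $1$ as $\beta\to\infty$.

For small $\beta$, define $\lambda$ by $2^{-\lambda}=\beta\ln(1/\beta)$. Condition \eqref{eq:cond} becomes $64\ln(17^4\lambda^2)\le\ln(1/\beta)$. There is an absolute constant $\beta_0>0$ such that this condition and $\lambda\ge1$ hold for all $\beta\le\beta_0$. For these $\beta$, Theorem \ref{theo:lower} gives
$$\theta\ge\frac{\ln(1/\beta)-\ln\ln(1/\beta)}{\varphi(\beta)}.$$
This function is positive and continuous on $(0,\beta_0]$, and tends to $1$ as $\beta\to0$. The three estimates together prove the theorem.\qed

\begin{remark}
For $\alpha$ in a bounded range, Theorem \ref{theo:main} determines $\gamma(\alpha,p,q)$ up to a factor independent of $p$ and $q$. As $\alpha\to\infty$, it describes the $\alpha$-th root of $2^{-1/p}\gamma(\alpha,p,q)$ only. We do not determine the exact value of $\theta$ for fixed parameters.
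\end{remark}

\section{Application to recovery from few measurements}\label{Sec:appl}

The unit ball of $\ell_p^N$ with small $p$ is a standard model for compressible vectors. The number $c_{m+1}(id:\ell_p^N\to\ell_\infty^N)$ measures how large an entry of such a vector can be when $m$ optimally chosen linear measurements fail to distinguish it from zero. The Gelfand numbers of $\ell_p^N$-balls in $\ell_2^N$ are known up to constants depending on $p$ \cite{FPRU,HKV}, but estimates of that kind cannot resolve the range $m\le\ln N$.

By \eqref{eq:H}, the single measurement $\sum_ix_i$ already achieves the value $2^{-1/p}$. The next result shows how many measurements are needed to improve this by a factor $t$.

\begin{theo}
Let $0<p\le1/2$ and $0<t<1$, and suppose that $\tau=1-t^p<1/16$. Let $m(N)$ be the least $m$ with $c_{m+1}(id:\ell_p^N\to\ell_\infty^N)\le t\,2^{-1/p}$. Then
$$\frac{p}{\ln(9/\tau)}\le\liminf_{N\to\infty}\frac{m(N)}{\ln N}\le\limsup_{N\to\infty}\frac{m(N)}{\ln N}\le\frac{p}{\ln(1/(16\tau))}.$$
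For fixed $t$ and $p\to0$, both bounds equal $(1+o(1))\,p/\ln(1/p)$.
\end{theo}

\begin{proof}
Apply Lemma \ref{lem:step} with $m=m(N)$, $R=1$, $u=\tau/4$ and $2\sigma^p=1-3\tau/4$. Here $r=p$ and $\rho^p\le1-\tau/4<1$. So the unit ball of $\ell_p^N$ is covered by at most $(9/\tau)^{m(N)/p}$ balls of $\ell_\infty^N$ of radius $\rho$, whose centers $y$ satisfy $\|y\|_p\le1$. Such a ball contains $\one_i$ only if $y_i\ge1-\rho$. Therefore
$$N\le(1-\rho)^{-p}(9/\tau)^{m(N)/p},$$
which gives the lower bound.

For the upper bound, let $\delta=(16\tau)^{1/p}$ and $d=\delta/16$. By Lemma \ref{lem:vol}(ii), there is a matrix $A$ as in Lemma \ref{lem:sep} with $\lceil\ln N/\ln(1/\delta)\rceil$ rows. Since $p\le1/2$, we have $d^p-d\ge\frac34d^p\ge3\tau$. Hence every $z\in H\cap\ker A$ satisfies
$$\|z\|_\infty^p\le\|z\|_*^p\le\frac{\|z\|_p^p}{2+3\tau}\le\frac{1-\tau}{2}\|z\|_p^p.$$
Thus $m(N)\le\lceil\ln N/\ln(1/\delta)\rceil+1$. The last assertion follows from $\tau=(1+o(1))\,p\ln(1/t)$.
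\end{proof}

\end{document}
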